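# Rigorous Latent Heat and Threefold Symmetry Breaking in Triangular-Lattice Heisenberg Model with Bilinear Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the classical Heisenberg model on the triangular lattice with bilinear exchange up to third neighbors, where $J_1$ is ferromagnetic and $J_3$ is antiferromagnetic and dominant. For $J_3/J_1=-3$, and for all sufficiently large $|J_3/J_1|$, we prove that a temperature-driven first-order transition occurs for an open interval of $J_2$. Three incommensurate phases break the lattice rotation symmetry below the transition, and at the transition they coexist with a phase of local 120 degree order. The transition temperature and the latent heat are obtained in asymptotically exact form.

KEYWORDS: first-order transition, latent heat, incommensurate phase, frustration, rigorous results, NiGa$_2$S$_4$

The layered magnet NiGa$_2$S$_4$ shows incommensurate (IC) spin correlations without magnetic long-range order [1]. Motivated by this compound, Tamura and Kawashima [2] simulated the triangular $J_1$-$J_3$ Heisenberg model at $J_3/J_1=-3$ and observed a first-order transition that breaks the threefold lattice rotation symmetry. Later simulations extended the observation to other ratios [3]. Glittum and Syljuåsen [4] found such transitions over much of the $J_1$-$J_2$-$J_3$ phase diagram, using the approximate nematic bond theory [5]. The published evidence is therefore numerical or approximate.

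Rigorous results exist for other interactions. Van Enter and Shlosman [6] proved a first-order transition for two-dimensional vector spins with a strongly nonlinear pair potential. Biskup, Chayes, and Kivelson [7] proved lattice symmetry breaking, without determining the order of the transition, for a frustrated XY model on the square lattice. Both proofs use reflection positivity. The Pirogov-Sinai theory [8, 9] does not, but its cluster expansion is unavailable when there are massless spin waves. To our knowledge, no latent heat has been established for a two-dimensional Heisenberg model with short-range bilinear exchange.

In this letter, we prove such a transition for

$$\mathcal H=J_1\sum_{\rm NN}\boldsymbol s_x\cdot\boldsymbol s_y+J_2\sum_{\rm 2nd}\boldsymbol s_x\cdot\boldsymbol s_y+J_3\sum_{\rm 3rd}\boldsymbol s_x\cdot\boldsymbol s_y, \tag{1}$$

where the $\boldsymbol s_x$ are unit vectors in $\mathbb R^3$. We set $k_B=1$, $\beta=1/T$, and

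$$J_3=1,\qquad J_1=-b(2-b),\qquad J_2=-b+\varepsilon,\qquad 0<b<\tfrac12. \tag{2}$$

The ratio $J_3/J_1=-3$ corresponds to $b=1-\sqrt{2/3}$. The second-neighbor coupling, which is absent in ref. 2, brings the transition down to temperatures where it can be controlled.

We begin with the ground states at $\varepsilon=0$. This is a boundary in the known zero-temperature phase diagram [4, 10]. Let $a_1=(1,0)$ and $a_{2,3}=(-\frac12,\pm\frac{\sqrt3}2)$, with cyclic indices. Expanding the square below shows that $\mathcal H=\sum_x(h^0_x+\varepsilon v_x)$ up to a constant, where

$$h^0_x=\tfrac12\bigl|\boldsymbol s_{x+a_2}+\boldsymbol s_{x-a_2}+\boldsymbol s_{x+a_1-a_3}-b(\boldsymbol s_x+\boldsymbol s_{x+a_1}+\boldsymbol s_{x-a_3})\bigr|^2,\qquad v_x=\sum_{j=1}^3\boldsymbol s_x\cdot\boldsymbol s_{x+a_j-a_{j+1}}. \tag{3}$$

Write $k=(2\alpha,2\eta/\sqrt3)$ and $u=2\cos\alpha$. Up to a phase, the linear form inside the square has the Fourier symbol

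$$P(k)=(u^2-1-b)\cos\eta-bu+i(u^2-3-b)\sin\eta .$$

Its zero set $\mathcal K$ consists of the eight points $\pm Q_q$, $q=0,1,2,3$, with

$$Q_0=\tfrac{4\pi}3a_1,\qquad Q_j=2\alpha_0a_j\quad(j=1,2,3),\qquad 2\cos\alpha_0=1+b .$$

At $Q_0$ and $Q_1$, the Jacobian of $({\rm Re}P,{\rm Im}P)$ is diagonal with nonzero entries. By lattice symmetry,

$$|P(k)|\ge c\,{\rm dist}(k,\mathcal K). \tag{4}$$

Here and below, $c$ and $C$ are positive constants depending only on $b$.

A configuration with $h^0\equiv0$ is bounded and has spectrum in $\mathcal K$. Hence $\boldsymbol s_x=\sum_{k\in\mathcal K}\boldsymbol z_ke^{ik\cdot x}$, with $\boldsymbol z_{-k}=\bar{\boldsymbol z}_k$.

The sums $k+k'$ over unordered pairs in $\mathcal K$ with $k'\ne-k$ are distinct and nonzero modulo the reciprocal lattice. Indeed, their phases along $(a_1,a_2,a_3)$ are the permutations of $(3\alpha_0,-3\alpha_0,0)$ and of $\pm(-2y,y,y)$, where $y$ takes the values

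$$\alpha_0<\tfrac{2\pi}3-\alpha_0<2\alpha_0<\tfrac{2\pi}3<\tfrac{2\pi}3+\alpha_0 .$$

These are ordered as shown and lie in $(0,\pi)$, because $2\pi/9<\alpha_0<\pi/3$. Thus $|\boldsymbol s_x|\equiv1$ is equivalent to

$$\boldsymbol z_k\cdot\boldsymbol z_{k'}=0\quad(k'\ne-k),\qquad\sum_k|\boldsymbol z_k|^2=1. \tag{5}$$

The real and imaginary parts of a nonzero $\boldsymbol z_k$ therefore span a plane, and different pairs $\pm k$ give orthogonal planes. Only one such plane fits in $\mathbb R^3$. The ground states consequently form four SO(3) orbits of planar spirals, which we call types $q=0,1,2,3$.

Type 0 is the 120 degree structure. Lattice rotations permute the other three. For $J_3/J_1=-3$ these are IC, since $2\cos\alpha_0=2-\sqrt{2/3}$ is not an algebraic integer.

As in ref. 2, we distinguish the types by the bond energies $m=(\langle\boldsymbol s_x\cdot\boldsymbol s_{x+a_j}\rangle)_{j=1,2,3}$. Their ground-state values are $m_0=(-\frac12,-\frac12,-\frac12)$, $m_1=(\cos2\alpha_0,\cos\alpha_0,\cos\alpha_0)$, and the cyclic permutations $m_2,m_3$ of $m_1$. The ground-state values $\bar v_q$ of $v_x$ satisfy

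$$\kappa\equiv\bar v_0-\bar v_1=(1-b)(2+b)^2>0 .$$

Thus $\varepsilon>0$ favors the spirals energetically. Entropy may favor a different state, as in order by disorder [11]. The harmonic entropy difference between types 0 and 1 is

$$\Delta=\tfrac12\Bigl\langle\log\frac{A_1(k)}{A_0(k)}\Bigr\rangle_k,\qquad A_q(k)=\tfrac14\bigl(|P(Q_q+k)|^2+|P(Q_q-k)|^2\bigr), \tag{6}$$

where $\langle\cdots\rangle_k$ is the Brillouin-zone average.

By a *phase* we mean an infinite-volume Gibbs state that is invariant and ergodic under translations.

**Theorem.** *We have $\Delta>0$ for $J_3/J_1=-3$ and for all sufficiently small $b$. Whenever $\Delta>0$, the following holds. For every sufficiently small $\delta>0$ there are $T_1,\varepsilon_1>0$ such that each $\varepsilon\in(0,\varepsilon_1)$ has a temperature $T_c\in(0,T_1)$ with these properties.*

*(i) For $0<T<T_c$, every phase satisfies $|m-m_q|<\delta$ for some $q\in\{1,2,3\}$, and all three values of $q$ occur.*

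*(ii) For $T_c<T\le T_1$, every phase satisfies $|m-m_0|<\delta$.*

*(iii) At $T_c$, phases of all four kinds coexist, and the internal energy per site jumps by a latent heat $l>0$. As $\varepsilon\to0$,*

$$T_c=\frac{\kappa\varepsilon}{\Delta}\,(1+o(1)),\qquad l=\kappa\varepsilon\,(1+o(1)). \tag{7}$$

The proof has three parts. We first show that no phase can be a patchwork of large domains of different types. We then evaluate the entropy and energy of each type, and finally determine the sign of $\Delta$. We use the standard facts [12] that translation-invariant Gibbs states are the maximizers in the variational principle, that they are preserved under weak limits, and that their ergodic components are phases.

For the first part, identify the lattice with $\mathbb Z^2$ through the basis $a_1,a_2$, and use the maximum norm. Put $h_x=h_x^0+\varepsilon v_x+3|\varepsilon|\ge h^0_x$, and regard the $5\times5$ square centered at $x$ as its support. Let $H_A$ and $H^0_A$ be the sums of the terms $h_x$ and $h_x^0$ supported in $A$. For disjoint sets, $H_{A\cup B}\ge H_A+H_B$. Integrals over spins use the uniform probability measure.

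Divide the lattice into square *cells* of side $w^2$, and group these into *blocks* of $n\times n$ cells, with side $W=nw^2$. We choose the integer $w$ large, then $n$ large, and then $\beta$ large. We assume $|\varepsilon|\le W^{-2}$.

A cell is *$q$-regular* if some ground state of type $q$ differs from $\boldsymbol s$ by less than $1/w$ at all of its sites. A block has *label $q$* if at most $n^2/w$ of its cells fail to be $q$-regular. Blocks are adjacent if they share a side or a corner. For a set $E$ of blocks, $|E|$ is their number, and $\partial E$ consists of those adjacent to $E^c$. The pressure per block is $p=\lim|\Lambda|^{-1}\log\int e^{-\beta H_\Lambda}$, taken along squares.

Two regions of the same type can be joined cheaply, whatever their spin orientations. Fix $q$ and a ground state $\bar{\boldsymbol s}$ of that type. Define the *cost* of a cell to be $w$ if it is $q$-regular and $w^2$ otherwise.

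**Lemma 1.** *Any configuration outside a finite union $U$ of cells has an extension to $U$ for which the terms $h_x^0$ meeting $U$ sum to at most $C$ times the total cost of the outside cells sharing a side with $U$. The extension equals $\bar{\boldsymbol s}$ on the cells of $U$ that share no side with $U^c$.*

*Proof.* Start with $\bar{\boldsymbol s}$ in $U$. Consider a side shared with a $q$-regular outside cell, in which $\boldsymbol s$ is within $1/w$ of $O\bar{\boldsymbol s}$ for a measurably chosen $O\in{\rm SO}(3)$. Along this side, take a strip in $U$ of depth $w$ that stops $w$ sites short of both ends. These strips are disjoint. In the $i$th row of the strip, put $O^{1-i/w}\bar{\boldsymbol s}$.

Away from the ends of the strip, each of the $O(w^3)$ affected terms sees a ground state up to an error $O(1/w)$, and so is $O(w^{-2})$. The ends and the uncovered parts of the side involve $O(w)$ bounded terms. A side without a strip involves $O(w^2)$ bounded terms. All other terms meeting $U$ vanish. ∎

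The next estimate takes the place of a cluster expansion. It holds for regions of arbitrary shape, whether or not type $q$ is thermodynamically stable.

**Lemma 2.** *There is $C_0=C_0(b)$ such that $\tau=C_0\beta wn$ satisfies $-p\le\tau$ and the following bound. For a finite set $E$ of blocks, let $\mathcal A$ be the event that all blocks of $\partial E$, and all but at most $|E|/w$ blocks of $E$, have label $q$. Then*

$$\int_{\mathcal A}e^{-\beta H_E}\le e^{p|E|+\tau|\partial E|}. \tag{8}$$

*Proof.* We first select a cut by De Giorgi's averaging device. The cells of $E$ at cell distance $t=2,\dots,n$ from $E^c$ form disjoint layers inside $\partial E$. On $\mathcal A$, their total cost is at most $2wn^2|\partial E|$, so some layer costs at most $4wn|\partial E|$.

For each $t$, let $I$ consist of the cells at distance at least $t$, and put $U=E\setminus I$. Let $Z_t$ be the integral of $e^{-\beta H_I}$ under two conditions: layer $t$ costs at most $4wn|\partial E|$, and at most $2n^2|E|/w$ cells of $I$ are not $q$-regular. The left side of (8) is at most $\sum_tZ_t$. Fix $t$ with $Z_t>0$.

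Place $E$ in a large torus $\mathbb T$ of blocks, and let $\xi$ be the fraction of cells of $\mathbb T$ that are not $q$-regular. Define

$$\Phi(\xi)=2\tau w^2(\xi-3/w)_+^2,\qquad F(\nu)=D(\nu)+\beta\,\nu(H_{\mathbb T}),$$

where $D\ge0$ is the relative entropy with respect to the uniform measure. Let $\nu\propto\exp(-\beta H_{\mathbb T}-|\mathbb T|\Phi)$. This measure minimizes $F(\nu)+|\mathbb T|\nu(\Phi)$ and is invariant under translations by cells.

Suppose that the spins of a block are drawn independently from caps of radius $W^{-2}$ about prescribed values. This changes the energy by $O(1)$, including the terms in $\varepsilon$, and costs $O(W^2\log W)\le\beta$ in relative entropy. Doing so everywhere about $\bar{\boldsymbol s}$ gives $-p\le\tau$. It also gives $\nu(\Phi)\le2\tau$ for large $\mathbb T$, because the seam of the torus has negligible energy per block. Hence $\nu(\xi)\le4/w$, and every cell has mean cost at most $5w$.

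Construct a trial measure $\nu'$ in three steps. Keep a sample of $\nu$ outside $E$. Independently sample $I$ from the measure with partition function $Z_t$. Then fill $U$ by Lemma 1 and smear its spins over the caps.

At most $4n|\partial E|$ cells of $E^c$, and at most $4n|\partial E|$ cells of $I$, share a side with $U$. Lemma 1 and the chain rule for $D$ give

$$F(\nu')\le D(\nu_{E^c})+\beta\,\nu(H_{E^c})-\log Z_t+C\beta wn|\partial E|, \tag{9}$$

where $\nu_{E^c}$ is the marginal and $C$ does not depend on $C_0$.

Shearer's inequality [13] states that $\sum_iD(\nu_{A_i})\le rD(\nu)$ if the sets $A_i$ cover every cell $r$ times. It follows from the chain rule, since conditioning on more cells increases a conditional relative entropy. Applying it to the translates of $E^c$, and using $h_x\ge0$, we find

$$D(\nu_{E^c})+\beta\,\nu(H_{E^c})\le(1-|E|/|\mathbb T|)\,F(\nu). \tag{10}$$

It remains to compare the penalties. At most $20n|\partial E|$ cells of $U$ contain a strip. For $n\ge20w$, the new configuration thus has at most $3n^2|E|/w$ cells in $E$ that are not $q$-regular. Given $\xi$, the old configuration has $\xi n^2|E|$ such cells on average, by translation invariance. Since $\Phi'\ge0$ and $\Phi''$ is bounded,

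$$|\mathbb T|\,[\nu'(\Phi)-\nu(\Phi)]\le|E|\,\nu\bigl(\Phi'(\xi)(3/w-\xi)\bigr)+o(1)\le o(1) \tag{11}$$

as $|\mathbb T|\to\infty$. The last step holds because $\Phi'$ vanishes for $\xi\le3/w$.

Minimality now gives $F(\nu)\le F(\nu')+o(1)$. Also, $-F(\nu)/|\mathbb T|\le p+o(1)$ by the variational principle. Combining these with (9) and (10) yields $\log Z_t\le p|E|+C\beta wn|\partial E|$. The sum over $t$ is absorbed by taking $C_0$ large. ∎

We now introduce contours in the usual way. A block is *correct* if it and its eight neighbors have a common label. A *contour* $\gamma$ is a connected component of the incorrect blocks.

**Lemma 3.** *For large $w$ and $n\ge n_0(w)$, every finite contour satisfies $\beta H_\gamma\ge15\tau|\gamma|$.*

*Proof.* The $3\times3$ neighborhood of an incorrect block contains a rectangle $R$ consisting of one unlabeled block or of two differently labeled blocks. This rectangle lies in the same contour. It suffices to show that $H^0_R\ge cW/\sqrt w$. Indeed, this gives $H_\gamma\ge cnw^{3/2}|\gamma|/9$, which exceeds $15C_0wn|\gamma|$ for large $w$. We may assume $H^0_R\le W$.

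By compactness, a cell that is regular for no $q$ has energy at least $c(w)>0$ within a distance $C(w)$. Otherwise a limiting configuration would be a ground state of none of the four types. Hence $R$ has at most $C(w)n<n^2/(2w)$ such cells. Let $q$ be the most frequent type among its other cells. Some block of $R$ does not have label $q$. Therefore at least $n^2/(2w)$ cells are $q$-regular, and at least $n^2/(2w)$ are regular of other types.

Say that a site has type $q$ if $\boldsymbol s$ is within $\zeta$ of a type-$q$ ground state on its $5\times5$ square. Choose $\zeta=\zeta(b)$ so small that neighboring sites cannot have different types, and take $w>1/\zeta$. By the same compactness argument, a site with no type has energy at least $c$ within distance $C$. These constants are independent of $w$.

Remove a margin of width $C$ from $R$. In the remaining rectangle, the sites of type $q$ and their complement each number at least $W^2/(4w)$. The isoperimetric inequality in a rectangle gives at least $cW/\sqrt w$ bonds between the two sets. Each such bond ends at a site with no type, which proves the claim. ∎

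For a finite contour, let $V(\gamma)$ be the union of $\gamma$ and the finite components of $\gamma^c$. The *width* of $\gamma$ is the side of the smallest square of blocks containing it. The width is at most $|\gamma|$, so $|V(\gamma)|\le|\gamma|^2$.

We use the following standard geometric facts [14, Chap. 7]. The sets $V(\gamma)$ of distinct contours are nested or nonadjacent, and the contours with maximal $V(\gamma)$ are called *external*. For each component $A$ of $\gamma^c$, both $\partial A$ and $A^c$ are connected, and $\partial A$ carries a single label. If every contour lies in the $V$ of an external one, the complement of all these sets is connected and carries a single label.

Let $X_\rho$ count the blocks in contours of width at least $\rho$, and put $\omega_\rho=\sum_{r\ge\rho}r^2e^{-\tau r}$.

**Lemma 4.** *Let $\Lambda$ be a finite set of blocks with connected complement. Assign label $q$ to all blocks outside $\Lambda$, and let $\mathcal B$ be the event that all blocks of $\partial\Lambda$ have label $q$. Then, for every $\rho\ge1$,*

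$$\int_{\mathcal B}e^{-\beta H_\Lambda+X_\rho}\le2\,e^{(p+\omega_\rho)|\Lambda|+\tau|\partial\Lambda|}. \tag{12}$$

*Proof.* We use induction on $|\Lambda|$, for all $q$ together. The separation of large external contours is modeled on Zahradník's argument [9].

Let $N_r$ be the number of external contours of size $r$. Let $E_r$ be $\Lambda$ minus the sets $V(\gamma)$ of the external contours of size at least $r$. Define $R$ as the least $r$ with $N_r>e^{-\tau r}|E_r|$, and set $R=\infty$ if there is none. Let $\Gamma$ be the family of external contours of size at least $R$, and put $E=\Lambda\setminus\bigcup_\Gamma V(\gamma)$.

For $r<R$ we have $N_r\le e^{-\tau r}|E_r|\le e^{-\tau r}|E|$. The external contours left in $E$ therefore cover, with their interiors, at most $\omega_1|E|\le|E|/w$ blocks. They and the contours inside them contribute at most $\omega_\rho|E|$ to $X_\rho$. In particular, the event of Lemma 2 holds in $E$.

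Fix $R$ and $\Gamma$, and drop the terms that couple different pieces. Apply Lemma 2 to $E$, Lemma 3 to each $\gamma\in\Gamma$, and the induction hypothesis to each interior component. A contour creates at most $8|\gamma|$ new boundary blocks. It has at most $8|\gamma|$ interior components, each with four possible labels and a factor 2. Using $-p\le\tau$, we bound the contribution by $e^{(p+\omega_\rho)|\Lambda|+\tau|\partial\Lambda|}$ times

$$\prod_{\gamma\in\Gamma}8^{8|\gamma|}e^{(1-15\tau+8\tau+\tau)|\gamma|}\le\prod_{\gamma\in\Gamma}e^{-4\tau|\gamma|}.$$

For $R=\infty$ this factor is 1. For finite $R$, the inequalities $N_R\ge1$ and $N_R>e^{-\tau R}|E|$ bound it by

$$e^{-\tau R}\exp\bigl(-e^{-\tau R}|E|\bigr)\prod_{\gamma\in\Gamma}e^{-2\tau|\gamma|}. \tag{13}$$

To sum (13), scan the blocks of $\Lambda$ in lexicographic order, skipping those in a previously chosen $V(\gamma)$. At each block, choose a connected set $\gamma$ that starts there and has $|\gamma|\ge R$ with probability $e^{-2\tau|\gamma|}$, and otherwise choose nothing. There are at most $(8e)^r$ such sets of size $r$. The probability $\pi_R$ of choosing something is thus at most $e^{-\tau R}/2$, and $1-\pi_R\ge\exp(-e^{-\tau R})$.

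This process produces $\Gamma$ with probability $(1-\pi_R)^{|E|}\prod_\Gamma e^{-2\tau|\gamma|}$. Hence the sum of (13) over $\Gamma$ is at most $e^{-\tau R}$. Since $1+\sum_Re^{-\tau R}\le2$, the induction closes. ∎

**Lemma 5.** *Every phase $\mu$ has a unique type $q$ such that a given block has label $q$ with probability at least $1-Ce^{-\tau}$. Moreover,*

$$|m(\mu)-m_q|+|\mu(v_x)-\bar v_q|\le C/w. \tag{14}$$

*Proof.* First let $\mu$ be a Gibbs state ergodic under translations by blocks. In a square $\Lambda$ of $M\times M$ blocks, let $X'$ count the blocks at distance more than $\rho+2$ from $\Lambda^c$ that lie in contours of width at least $\rho$, including infinite ones. This count depends only on the spins in $\Lambda\setminus\partial\Lambda$.

Changing the boundary condition, or forcing label 0 on $\partial\Lambda$, changes the integrals by factors $e^{O(M)}$. Jensen's inequality and (12) therefore give

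$$\mu(X')\le\log\mu(e^{X'})\le\omega_\rho M^2+o(M^2).$$

Thus a block lies in a contour of width at least $\rho$ with probability at most $\omega_\rho$. All contours are finite, and the mean number of sets $V(\gamma)$ containing a given block is at most $\sum_\rho(2\rho+1)^2\omega_\rho\le Ce^{-\tau}$. Almost surely, then, every contour lies in the $V$ of an external one. The blocks outside these sets share a label $q$, which is constant by ergodicity. This gives (14) for averages over a block.

A phase is a finite average of translates of one such state. These translates have the same block-averaged $m$, and hence the same $q$ when $w$ is large. ∎

From now on $w$ and $n$ are fixed, with $C/w<\min(\delta,\kappa/2)$ in (14).

We turn to the entropy and energy of a phase. Put $\lambda=\beta\varepsilon$, $e(\mu)=\mu(h_x^0)$, and $v(\mu)=\mu(v_x)$. Let $S(\mu)\le0$ be the entropy per site, so that $-S(\mu)$ is the supremum over squares of the relative entropy per site. Phases maximize $S-\beta e-\lambda v$, and we call the maximum $\mathcal P$. Define

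$$c_q=-\log2-\tfrac12\bigl\langle\log(2A_q|P|^2)\bigr\rangle_k ,$$

so that $c_1=c_2=c_3$ and $c_0-c_1=\Delta$.

**Lemma 6.** *As $\beta\to\infty$, uniformly for bounded $\lambda$,*

$$\mathcal P\ge-\log\beta+\max_q(c_q-\lambda\bar v_q)-o(1). \tag{15}$$

*Uniformly over phases of type $q$, we have $v=\bar v_q+o(1)$, $m=m_q+o(1)$, and, for each fixed $t>0$,*

$$S-t\beta e\le-\log(t\beta)+c_q+o(1). \tag{16}$$

*Proof.* Use coordinates $\phi=(\theta,\psi)$ with

$$\boldsymbol s_x=\Bigl(\sqrt{1-\psi_x^2}\cos(Q_q\cdot x+\theta_x),\ \sqrt{1-\psi_x^2}\sin(Q_q\cdot x+\theta_x),\ \psi_x\Bigr).$$

The measure is $d\theta\,d\psi/4\pi$. The energy is a translation-invariant function of $\phi$. Its Hessian $\mathsf M$ at $\phi=0$ has the two branches $2A_q(k)$ and $|P(k)|^2$.

For (15), restrict every coordinate to $[-\beta^{-2/5},\beta^{-2/5}]$. The anharmonic terms then contribute $O(\beta^{-1/5})$ per site. Replace $\mathsf M$ by $\mathsf M+\sigma$ with $\sigma>0$, which lowers the integral. Šidák's inequality [15] says that a centered Gaussian measure gives a symmetric box at least the product of its one-coordinate probabilities. The restriction thus costs $o(1)$ per site. We obtain (15) by taking infinite volume, then $\beta\to\infty$, and then $\sigma\to0$. It follows that $e\le(\log\beta+O(1))/\beta$ in every phase.

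For the other claims, take a box $B$ of side $L=\lceil\log^2\beta\rceil$ at the origin. Choose finite linear combinations $\boldsymbol z_k=\sum_yc_{k,y}\boldsymbol s_y$, for $k\in\mathcal K$, with $\sum_yc_{k,y}e^{ik'\cdot y}=\delta_{kk'}$ on $\mathcal K$ and $c_{-k,y}=\bar c_{k,y}$.

For $x\in B$, the difference $\boldsymbol s_x-\sum_k\boldsymbol z_ke^{ik\cdot x}$ is a linear form in the spins. Its symbol vanishes on $\mathcal K$ and has Lipschitz constant at most $CL$. By (4) and the spectral representation of the stationary field $\boldsymbol s$, its mean square is at most $CL^2e$. With probability $1-O(\beta^{-1/4})$, all these differences are therefore at most $\beta^{-1/4}$.

Distinct plane waves are linearly independent on a sufficiently large fixed square, so (5) then holds with error $O(\beta^{-1/4})$. The Łojasiewicz inequality [16] bounds the distance to the common zeros of polynomials, on a compact set, by a constant times a positive power of their size. Thus $\boldsymbol s$ is within $\beta^{-c}$ of a ground state throughout $B$. Let $\mathcal G$ be the event that this holds with type $q$. Since $B$ contains a block, Lemma 5 gives $\mu(\mathcal G)=1-O(\beta^{-1/4})$. This proves the claims on $v$ and $m$.

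Next we bound $Z_{\mathcal G}=\int_{\mathcal G}e^{-t\beta H^0_B}$. The event $\mathcal G$ is covered by $O(L^6)$ global rotations of the cube $|\phi|_\infty\le L^{-2}$. Let $\mathcal V$ be the space of fields that vanish within distance 5 of the border of $B$ and are combinations of periodic Fourier modes with $\mathsf M$-eigenvalue at least $1/L$. By (4), its codimension is $O(L)$.

Throughout the cube, the Hessian of $H_B^0$ is at least $(1-C/L)\mathsf M$ on $\mathcal V$. On each slice of the cube parallel to $\mathcal V$, convexity and $H_B^0\ge0$ give

$$H^0_B(\phi)\ge\tfrac12(1-C/L)\,(\phi-\phi^*)\cdot\mathsf M(\phi-\phi^*),$$

where $\phi^*$ minimizes $H_B^0$ on that slice. We integrate this Gaussian bound over $\mathcal V$. The projection of the cube onto $\mathcal V^\perp$ lies in a unit ball, whose volume is less than 6 in every dimension. By eigenvalue interlacing and (4), the logarithm of the determinant on $\mathcal V$ is at least $L^2[\langle\log(2A_q|P|^2)\rangle_k-o(1)]$. The omitted modes contribute $O(L\log\beta)=o(L^2)$. Hence

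$$\log Z_{\mathcal G}\le L^2[-\log(t\beta)+c_q+o(1)].$$

Finally, apply the finite-volume variational inequality on $\mathcal G$ and on its complement, whose partition function is at most 1. This gives

$$L^2(S-t\beta e)\le-D(\mu_B)-t\beta\,\mu(H^0_B)\le\mu(\mathcal G)\log Z_{\mathcal G}+\log2 ,$$

and (16) follows. ∎

We can now establish the transition, assuming $\Delta>0$. Put $\lambda_*=\Delta/\kappa$ and consider first $0\le\lambda\le2\lambda_*$. Comparing (15) with (16) at $t=1$ shows that

$$\text{type 0 requires }\lambda\le\lambda_*+o(1),\qquad\text{types 1, 2, 3 require }\lambda\ge\lambda_*-o(1). \tag{17}$$

For a phase of type $q$, (15) also gives $S-\beta e\ge-\log\beta+c_q-o(1)$. Subtracting this from (16) yields $(1-t)\beta e\le-\log t+o(1)$. Letting $t\to1$ from both sides, we find $\beta e\to1$. Up to a constant, the internal energy per site is therefore

$$e+\varepsilon v=T+\varepsilon\bar v_q+o(T). \tag{18}$$

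Choose $T_1$ small. For $T\le T_1$, (17) allows only type 0 when $\lambda\le\lambda_*/2$, and only spiral types when $\lambda=2\lambda_*$. At fixed $\beta$, the variational principle makes $v$ nonincreasing in $\lambda$. By (14), type 0 is thus excluded for all $\lambda\ge2\lambda_*$ as well.

Now fix a small $\varepsilon>0$ and put $T_*=\varepsilon/\lambda_*$. Only the window $T_*/2\le T\le2T_*$ remains, and there the errors in (18) are $o(\varepsilon)$. Suppose that type 0 occurs at $T$ and a spiral type at some $T'>T$. By (17), both temperatures equal $T_*+o(\varepsilon)$. By (18), the energy at $T$ exceeds that at $T'$ by $\kappa\varepsilon+o(\varepsilon)$. This contradicts the monotonicity of the energy in temperature.

There is thus a single $T_c=T_*+o(\varepsilon)$, with spiral types below it and type 0 above it. Lattice rotations produce all three spiral types from any one of them. Limits of phases from below and from above are Gibbs states at $T_c$, with energies $T_*+\varepsilon\bar v_1+o(\varepsilon)$ and $T_*+\varepsilon\bar v_0+o(\varepsilon)$. By (18), their ergodic decompositions contain spiral phases and type-0 phases, respectively. This proves (i)–(iii).

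It remains to determine the sign of $\Delta$. Summing over one vector $r$ from each of the nine pairs $\pm r$ of bond vectors, we have

$$A_q(k)=\sum_rK_r(1-\cos k\cdot r),\qquad K_r=-J_r\cos(Q_q\cdot r),\qquad\sum_rK_r=\tfrac32(1+b^2), \tag{19}$$

with the couplings taken at $\varepsilon=0$. Because the pair sums in $\mathcal K$ are distinct, $A_q$ vanishes only at $k=0$.

Consider first small $b$. At $b=0$, both $A_0$ and $A_1$ equal $A^*=\frac12\sum_j(1-\cos2k\cdot a_j)$. Let $k$ range over the Brillouin zone scaled by $1/2$, and let $M_0,\dots,M_3$ be the four classes of half reciprocal vectors. Then

$$A_q(k+M_i)=A^*(k)+\mu_i+B_i(k),\qquad B_i=\sum_r\bigl(K_r-K_r|_{b=0}\bigr)e^{iM_i\cdot r}(1-\cos k\cdot r),$$

where $\mu_i=A_q(M_i)\ge0$ and $|B_i|\le CbA^*$.

The three third-neighbor weights sum to $\frac32$ for $q=0$ and to $\frac32-\frac12b^2(2+b)^2$ for $q=1$. Since $\sum_i\mu_i$ is four times the sum of the other weights, it equals $6b^2$ and $14b^2+O(b^3)$, respectively. Expanding the logarithm,

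$$\langle\log A_q(k+M_i)\rangle=\langle\log(A^*+\mu_i)\rangle+\langle B_i/A^*\rangle+O(b^2).$$

In $\sum_i\langle B_i/A^*\rangle$, the first- and second-neighbor terms cancel. By symmetry, the third-neighbor terms enter only through the change in their total weight, which is $O(b^2)$.

Since $A^*=\frac32|k|^2+O(|k|^4)$, we have $\langle\log(1+\mu/A^*)\rangle=\mu\log(1/\mu)/(\sqrt3\pi)+O(\mu)$. Consequently,

$$\Delta=\frac{2}{\sqrt3\,\pi}\,b^2\log\frac1b+O(b^2), \tag{20}$$

which is positive for small $b$.

For $J_3/J_1=-3$, we reduce $\Delta$ to a finite sum with a controlled remainder. Put $Y=\cos2\alpha$. Equation (19) takes the form $A_q=d-2f\cos\eta+2g\sin^2\eta$, where, to six decimals,

| $q$ | $d$ | $f/\cos\alpha$ | $g$ |
|---|---|---|---|
| 0 | $1.867007-0.833333Y-Y^2$ | $-0.350170+0.367007Y$ | $0.183503+Y$ |
| 1 | $2.187415-0.499433Y-1.640816Y^2$ | $0.370918-0.347335Y$ | $0.183503+0.599320Y$ |

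Factor $A_q=|g_0+g_1e^{i\eta}+g_2e^{2i\eta}|^2$ with real coefficients, $g_0>0$, and no zeros in the open unit disc. Then $2g_0g_2=-g$, and the values at $\eta=0,\pi$ determine $g_0+g_2=\sigma$. Jensen's formula gives

$$\bigl\langle\tfrac12\log A_q\bigr\rangle_\eta=\log\frac{G_q}2,\qquad G_q=\sigma+\sqrt{\sigma^2+2g},\qquad\sigma=\tfrac12\bigl(\sqrt{d-2f}+\sqrt{d+2f}\bigr). \tag{21}$$

Let $\Delta_N$ be the average of $\log(G_1/G_0)$ over the $N=96$ points $\alpha=(2j-1)\pi/N$. By symmetry, $j=1,\dots,24$ suffice. Substitution in (21) gives the following values of $10^4\log(G_1/G_0)$, each with error less than 1.

| $j$ | | | | | | | | |
|---|---|---|---|---|---|---|---|---|
| 1–8 | −1612 | −1324 | −973 | −631 | −323 | −57 | 167 | 349 |
| 9–16 | 494 | 604 | 682 | 730 | 749 | 740 | 700 | 629 |
| 17–24 | 523 | 382 | 205 | −2 | −220 | −412 | −518 | −517 |

The entries sum to 365, so $\Delta_N>1.42\times10^{-3}$.

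To bound the remainder, fix $\eta\notin\pi\mathbb Z$. Then $A_q$ is a quartic in $\cos\alpha$ that is positive on $[-1,1]$. Write its roots as $(\rho_i+\rho_i^{-1})/2$ with $|\rho_i|<1$. The identity $\prod_j(1-\rho e^{i(2j-1)\pi/N})=1+\rho^N$ shows that the $N$-point average of $\frac12\log A_q$, minus its exact average over $\alpha$, equals

$$\frac1N\sum_{i=1}^4\log|1+\rho_i^N|. \tag{22}$$

The leading coefficient of the quartic is at most $-4$, so there is a real root above 1 and another below $-1$. Its value at $\cos\alpha=0$ is less than $1.71$, so the product of the other two roots has modulus less than $1/2$. They must form a nonreal conjugate pair. Writing one of them as $\cos(\alpha+iy)$, we have $\cos^2\alpha+\sinh^2y<1/2$, and hence $Y<0$.

For $Y\le0$ we have $A_q\ge0.06$. On $[-\frac12,0]$, this follows from $d\ge1.86$, $|f|\le0.39$, and $|g|\le0.32$. On $[-1,-\frac12]$, we use $A_q\ge d+2g-f^2/(2|g|)$ together with

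$$g\le-0.11,\qquad d+2g\ge0.06+2(1+Y),\qquad f^2\le0.26(1+Y).$$

Let $n_r$ be the coefficient of $\alpha$ in $k\cdot r$. For both types, $|n_r|\le4$ and $\sum_r|K_r|n_r^2<19.5$. Hence, for $|y|\le0.1$,

$${\rm Re}\,A_q(\alpha+iy,\eta)\ge A_q(\alpha,\eta)-\sum_r|K_r|(\cosh n_ry-1)\ge A_q(\alpha,\eta)-10y^2 .$$

Every root thus has $|\rho|=e^{-|y|}$ with $|y|\ge\min\{0.1,\sqrt{A_q(\alpha,\eta)/10}\}$.

The nonreal roots have $|y|>0.077$. Their contributions to (22), for both types together, are less than $5\times10^{-5}$ in modulus. Real roots contribute positively, since $N$ is even, so those of $A_0$ can be discarded in a lower bound on $\Delta$.

For the real roots of $A_1$, we have $A_1\ge1.56\sin^2\eta$ at $\alpha=0,\pi$. Using $\langle e^{-a|\sin\eta|}\rangle_\eta\le1/a$, their mean contribution is at most

$$\frac2N\Bigl(e^{-0.1N}+\frac1{0.39N}\Bigr)<5.6\times10^{-4}.$$

Therefore $\Delta>\Delta_N-6.1\times10^{-4}>8\times10^{-4}$ at $J_3/J_1=-3$. This completes the proof of the theorem. ∎

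Let us compare the result with the simulations. The theorem establishes, in infinite volume, two features reported in ref. 2: a discontinuous energy and a simultaneous jump of the bond anisotropy. By Lemma 6, the jump of the difference between the largest and smallest bond energies tends to $(1-b)(2+b)/2$ as $\varepsilon\to0$. This is about $0.89$ at $J_3/J_1=-3$. The entropy jump per site tends to $\Delta$. The mismatch between the IC wave vector and the system size, which hampered the original simulation, plays no role.

Two limitations should be stated. First, $J_2$ must lie slightly above $-bJ_3$, which is about $-0.18J_3$ at this ratio, and we have not estimated the width of the interval. The order of the transition at $J_2=0$, the value usually adopted for NiGa$_2$S$_4$, still rests on numerical evidence. Second, we show that the bond anisotropy above $T_c$ is small in every phase, but not that it vanishes identically, as one expects.

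The mechanism is not special to the ratios in the theorem. The weights in (19) are polynomials in $b$, and $A_q\ge c|k|^2$ in the Brillouin zone, locally uniformly in $b$. Hence $\Delta$ is real analytic on $(0,\frac12)$, and by (20) its zeros are isolated. Where $\Delta<0$, the same proof applies with $\varepsilon<0$ and with the order of the two kinds of phases reversed. Thus, for every $J_3/|J_1|>4/3$ outside a discrete set, there is an interval of $J_2$ with a temperature-driven first-order transition.

In summary, we have proved that a triangular-lattice Heisenberg model with short-range bilinear exchange has a first-order transition, on cooling, into IC phases with broken threefold symmetry. The transition temperature and latent heat are given by (7). The main tool is the surface-order bound (8), which permits a contour argument in the presence of massless spin waves.
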